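\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GE}{\mathrm{GE}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Kb}{\overline{K}_2}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Unimodular rows over $S$-integers]{The fundamental group of the complex of unimodular rows over rings of $S$-integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

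\begin{document}

\begin{abstract}
Hutchinson attached to a commutative ring $A$ a complex $Y(A)$ of unimodular rows, and identified its fundamental group with the unstable group $K_2(2,A)$ modulo symbols. We calculate this group for every subring of $\Q$ containing $\frac12$ or $\frac13$, and for every ring of $S$-integers in a global field such that $S$ contains the small primes (in a number field of discriminant $d$, those of norm at most $2|d|^{3/2}$). It is the direct product of an explicit subquotient of the stable group $K_2(A)$ and of free groups of infinite rank, one for each prime in $S$ at which some nonzero residue is not the residue of a unit. We determine all subrings of $\Q$ that are universal for $\GE_2$. We also extend Hutchinson's theorem to all associative rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring. Call two unimodular rows of length $2$, each taken up to a unit factor, adjacent if together they form a basis of $A^2$. This defines a graph $\Gamma(A)$, and filling each clique with a simplex gives a complex $Y(A)$. Hutchinson \cite{H22} showed that $Y(A)$ is connected exactly when $A$ is a $\GE_2$-ring in the sense of Cohn \cite{Cohn}. His main theorem \cite[Theorem 6.9]{H22} is a natural isomorphism
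\begin{equation}\label{eq:hut}
\pi_1(Y(A),\infty)\cong K_2(2,A)/C(2,A),
\end{equation}
where $C(2,A)$ is generated by the symbols. These groups vanish exactly when $A$ is universal for $\GE_2$. The right side of \eqref{eq:hut} is an unstable invariant and is hard to evaluate. Our aim is to replace it, for arithmetic rings, by a group that can be written down.

For the rings $\Z[\frac1m]$, two results are drawn in \cite[Section 6.3]{H22} from the work of Morita \cite{Mor90,Mor96}. The group \eqref{eq:hut} is trivial if the prime factors $p_1,\dots,p_t$ of $m$ can be ordered so that $-1,p_1,\dots,p_{i-1}$ generate $\F_{p_i}^\times$ for each $i$. If $m$ is a prime $\geq5$, its abelianization has an element of infinite order. We know of no earlier result that decides, for every $m$, whether the group is trivial.

Let $B=\OO_S$ be a ring of $S$-integers in a global field. For $\pp\in S$, let $U_\pp\subset k_\pp^\times$ consist of the residues of the units of $B$ that have valuation $0$ at $\pp$, and put $Q_\pp:=k_\pp^\times/U_\pp$. We call $\pp$ \emph{deficient} if $Q_\pp\neq1$. Let $\Kb(B)$ be the stable group $K_2(B)$ modulo the symbols $\{u,v\}$ with $u,v\in B^\times$. The tame symbols allow us to define
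\[
D(B):=\mathrm{Ker}\Big(\partial:\Kb(B)\to\bigoplus_{\pp\in S}Q_\pp\Big).
\]
Our main theorem (Theorem \ref{thm:main}) states that
\begin{equation}\label{eq:main}
\pi_1(Y(B),\infty)\ \cong\ D(B)\times\bigoplus_{\pp\ \mathrm{deficient}}F_\infty ,
\end{equation}
where $F_\infty$ is the free group of countably infinite rank. Over $\Q$ this holds as soon as $S$ contains $2$ or $3$. Over a number field of discriminant $d$ it holds when $S$ contains the primes of norm at most $2|d|^{3/2}$, and over a function field when $S$ contains a certain finite set. For example, for $B=\Z[\frac1m]$ with $m=34$, $1054$, $1394$, $3026$ the group is respectively $F_\infty$, $1$, $\Z/2$, $F_\infty\times F_\infty$.

One would like \eqref{eq:main} to hold with no condition on $S$, but this is false. If $B\neq\Z$ is a subring of $\Q$ containing neither $\frac12$ nor $\frac13$, the fundamental group maps onto $\Z^2$, and it can map onto surface groups of arbitrarily large genus (Proposition \ref{prop:surface}). For $\Z[\frac1p]$ with $p\geq5$ prime we show that it is $F_\infty$. We do not find its isomorphism type when $m$ is prime to $6$ and has several prime factors. Nor do we treat, in a general global field, the sets $S$ that omit some small primes.

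For the proof we write $B$ as a localization of a smaller ring $A$ and cover the $2$-skeleton of $Y(B)$ by copies of $Y(A)$, indexed by the vertices of a product of Bruhat--Tits trees. A theorem of Vaserstein and Liehl gives the components of the intersection of two neighbouring copies. Each square in the product of trees then contributes two families of relations, and comparing them produces the central subgroup $D(B)$. A single tree has been used by Abramenko \cite{Abr} to study the $\GE_2$ property. It has also been used, together with the congruence subgroup property, to calculate $H_2(\SL_2(\OO_S),\Z)$ in \cite{H16,MRV,APRV}. Our discriminant bound comes from a covering by horoballs, as in classical reduction theory. It has the same order of magnitude as Groenewegen's bound for computing the tame kernel \cite{Gro}.

The hypothesis of commutativity in \eqref{eq:hut} can also be removed. In the appendix we prove that for every associative ring $R\neq0$ there is an exact sequence (Theorem \ref{thm:nc})
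\[
1\to \frac{K_2(2,R)}{C(2,R)}\to\pi_1(Y(R),\infty)\to (R^\times)^{\mathrm{ab}}\to \frac{\GE_2(R)}{E_2(R)}\to1 .
\]
For commutative $R$ this reduces to \eqref{eq:hut}. In general the first map need not be surjective.

The question behind \cite{H22} was to find the rings for which the complex $L_\bullet$ of ordered cliques has $H_0=\Z$ and $H_1=0$. This is the condition needed in \cite{CH} to relate Bloch groups to the homology of $\SL_2$. In Section \ref{sec:app} we answer it for all subrings $B$ of $\Q$. The condition is equivalent to universality for $\GE_2$, and it holds exactly when either $B=\Z$, or $B$ contains $\frac12$ or $\frac13$ and $\Kb(B)=0$. For $\Z[\frac1m]$ this is decided by a finite calculation in the groups $\F_p^\times$, $p\mid m$.

\subsection{Notation and conventions}
Rings are commutative except in the appendix. We write $\infty=[1,0]$ and $\pi(A):=\pi_1(Y(A),\infty)$. Matrices act on rows from the right, and paths are composed from left to right. For nonabelian groups, $\bigoplus$ denotes the restricted direct product.

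A \emph{prime} of a global field $K$ is a non-archimedean place. For a set $S$ of primes, possibly infinite, $\OO_S$ is the ring of elements integral at all primes outside $S$. A \emph{base ring} is a ring $\OO_S$, with $S$ finite, that is a principal ideal domain and has infinitely many units.

\section{The complex $Y(B)$ and a product of trees}\label{sec:trees}

In this section $A$ is any principal ideal domain which is a $\GE_2$-ring, and $K$ is its field of fractions. Let $P$ be a set of pairwise non-associate prime elements of $A$. Put $B:=A[\frac1p: p\in P]$ and $k_p:=A/pA$. The vertices of both $Y(A)$ and $Y(B)$ are the lines in $K^2$, and $Y(A)$ is connected \cite[Corollaries 2.3 and 3.5]{H22}.

\subsection{Lattices}
A \emph{lattice} is the $A$-span $\an{v,w}$ of a basis $v,w$ of $B^2$. A pair of lines $\{x,y\}$ \emph{splits} the lattice $L$ if $L=(L\cap x)\oplus(L\cap y)$. Let $Y_L\subset Y(B)$ be the clique complex of the graph whose vertices are all the lines and whose edges are the pairs that split $L$. It is the translate of $Y(A)$ by an element of $\GL_2(B)$, so it is connected. It depends only on the class of $L$ modulo $B^\times$.

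Let $T_p$ be the Bruhat--Tits tree at $p$ \cite[Chapter II]{Trees}. Let $X$ be the $2$-skeleton of the restricted product of the $T_p$, $p\in P$, in which almost all coordinates equal the standard vertex. Then $X$ is simply connected. Localization identifies the classes of lattices modulo $B^\times$ with the vertices of $X$. We denote a vertex by any lattice in its class, and write $o$ for the vertex $A^2$.

An oriented edge \emph{of type $p$} is given by a pair $e=(L\supset L')$ with $L/L'\cong k_p$. Its reverse is $(L'\supset pL)$. Edges $e=(L\supset L')$ and $f=(L\supset M)$ of different types span a square. Its fourth vertex is $M':=L'\cap M$, and its other sides are
\begin{equation}\label{eq:square}
e':=(M\supset M'),\qquad f':=(L'\supset M').
\end{equation}
Every square has this form, with any of its corners in the role of $L$.

\begin{lem}\label{lem:cover}
Every edge and every triangle of $Y(B)$ lies in some $Y_L$. The lattices split by a given edge of $Y(B)$ span a connected subgraph of $X$.
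\end{lem}

\begin{proof}
An edge is $\{Kv,Kw\}$ for a basis $v,w$ of $B^2$. A triangle containing it has third vertex $K(v+uw)$ with $u\in B^\times$, and so lies in $Y_L$ for $L=\an{v,uw}$. Up to scaling, the lattices split by the edge are the $\an{v,tw}$ with $t$ in the group generated by $P$. Replacing $t$ by $pt$ is a move along an edge of $X$.
\end{proof}

\subsection{The square complex $Z$}
For an edge $e=(L\supset L')$ of $X$, let $\Gamma_e$ be the graph whose vertices are all the lines and whose edges are the pairs that split both $L$ and $L'$.

We define a $2$-complex $Z$ with the same vertices as $X$. Over each edge $e$ of $X$ it has one edge for each component of $\Gamma_e$. A line $x$ then determines a lift $s_x(\gamma)$ of every edge path $\gamma$ in $X$: over each edge, use the component that contains $x$. For each line $x$ and each square of $X$, attach a $2$-cell along the lift by $s_x$ of the boundary of the square.

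Since $X$ is simply connected, the homotopy class of $s_x(\gamma)$ depends only on $x$ and the endpoints $L,M$ of $\gamma$. We denote it by $s_x(L,M)$.

Let $\NN$ be the normal subgroup of $\pi(B)$ generated by the images of all the groups $\pi_1(Y_L,\infty)$. Each $Y_L$ is a translate of $Y(A)$, so $\NN=1$ if the map $\pi(A)\to\pi(B)$ is trivial.

\begin{prop}\label{prop:Z}
There is an isomorphism $\Phi:\pi(B)/\NN\to\pi_1(Z,o)$.
\end{prop}

\begin{proof}
For an oriented edge $(x,y)$ of $Y(B)$, choose a lattice $L$ that it splits and put
\[
\Phi(x,y):=s_x(o,L)\,s_y(L,o).
\]
If the edge also splits $M$, then $s_x(L,M)=s_y(L,M)$ by the second part of Lemma \ref{lem:cover}. So $\Phi(x,y)$ does not depend on $L$. Extend $\Phi$ multiplicatively to edge paths. Any path from $x$ to $y$ inside $Y_L$ is sent to $s_x(o,L)s_y(L,o)$. Thus $\Phi$ kills every loop in every $Y_L$, and in particular every backtrack and every triangle of $Y(B)$. It therefore defines a homomorphism on $\pi(B)/\NN$.

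For the inverse, work in the fundamental groupoid of $Y(B)$ modulo $\NN$. There all paths in $Y_L$ from $x$ to $y$ have the same class $t_L(x,y)$. For an oriented edge $e$ of $X$ from $L$ to $L'$, put
\[
\Psi(s_x(e)):=t_L(\infty,x)\,t_{L'}(x,\infty).
\]
If $\{x,y\}$ is an edge of $\Gamma_e$, then $t_L(x,y)=t_{L'}(x,y)$. So the right side depends only on the component of $x$. It is inverted when $e$ is reversed. For any path $\gamma$ from $L$ to $M$ the product telescopes to $\Psi(s_x(\gamma))=t_L(\infty,x)t_M(x,\infty)$. Hence $\Psi$ kills the boundaries of the $2$-cells and defines a homomorphism $\pi_1(Z,o)\to\pi(B)/\NN$. The formulas above give
\begin{align*}
\Psi\Phi(x,y)&=t_o(\infty,x)\cdot(x,y)\cdot t_o(y,\infty),\\
\Phi\Psi(s_x(e))&=s_\infty(o,L)\cdot s_x(e)\cdot s_\infty(L',o).
\end{align*}
Both composites are therefore the identity on based loops.
\end{proof}

\section{The fundamental group of $Z$}\label{sec:Z}

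We keep the notation of Section \ref{sec:trees}, and now take $A$ to be a base ring. We rely on the following theorem.

\begin{thm}[Vaserstein \cite{Vas}, Liehl \cite{Liehl}]\label{thm:VL}
Let $A=\OO_S$, with $S$ finite and $A^\times$ infinite, and let $I\neq0$ be an ideal. Let $G(I)$ be the group of matrices $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(A)$ with $a-1,\,b,\,d-1\in I$. The subgroup generated by $E_{12}(I)$ and $E_{21}(A)$ is normal in $G(I)$, and the quotient is isomorphic to $SK_1(A,I)$.
\end{thm}

We have $SK_1(A)=0$ by \cite{BMS}, so a base ring is a $\GE_2$-ring. Also $SK_1(A,pA)=0$ for a prime element $p$, by the exact sequence $K_2(k_p)\to SK_1(A,pA)\to SK_1(A)$ and the finiteness of $k_p$. Thus $G(pA)$ is generated by $E_{12}(pA)$ and $E_{21}(A)$.

For $p\in P$, let $G_p$ be the quotient of $k_p^\times$ by the image of $A^\times$. Let $\overline U_p\subset G_p$ be the subgroup generated by $P\setminus\{p\}$. This is the image of the group $U_p$ of the introduction, so $Q_p=G_p/\overline U_p$.

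\subsection{The edges of $Z$}
Let $e=(L\supset L')$ have type $p$. A \emph{label} for $e$ is a nonzero element of $L/L'$ up to multiplication by $A^\times$. The group $G_p$ acts simply transitively on the labels. A basis $(v,w)$ of $L$ is \emph{adapted} to $e$ if $L'=\an{v,pw}$.

The edges of $\Gamma_e$ are exactly the pairs $\{Kv,Kw\}$ with $(v,w)$ adapted. Every line $x$ lies on such an edge. Indeed, extend a generator of $L\cap x$ to a basis of $L$. If the generator is not in $L'$, add a multiple of it to the other basis vector to bring that vector into $L'$.

\begin{lem}\label{lem:label}
Assigning the class of $w$ to the edge $\{Kv,Kw\}$, for $(v,w)$ adapted, induces a bijection from the components of $\Gamma_e$ to the labels for $e$. If the labels of two components for $e$ have ratio $g\in G_p$, then their labels for the reverse of $e$ have ratio $g^{-1}$.
\end{lem}

\begin{proof}
Two adapted bases are related by $v'=av+bw$ and $w'=cv+dw$, where $b\in pA$ and $ad-bc\in A^\times$. Their labels have ratio $d$. If the two edges share a vertex, then $b=0$ or $c=0$, so $d\in A^\times$. Hence the label is constant on components. Every label occurs, because $v+dw$ is the second vector of an adapted basis whenever $p\nmid d$.

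Suppose that the two labels agree. After rescaling $w'$ and $v'$ by units, we have $d\equiv1 \pmod p$ and $ad-bc=1$. The change of basis then lies in $G(pA)$. So it is a sequence of moves $(v,w)\mapsto(v+ptw,w)$ and $(v,w)\mapsto(v,w+tv)$ with $t\in A$. Each move keeps the basis adapted and retains one of the two lines. The two edges therefore lie in the same component.

Finally, $(pw,v)$ is adapted to the reverse edge $(L'\supset pL)$. In $L'/pL$ we have $v'=av$, and $a=d^{-1}$ in $G_p$.
\end{proof}

Write $e_\alpha$ for the oriented edge of $Z$ over $e$ with label $\alpha$, and put $g*e_\alpha:=e_{g\alpha}$ for $g\in G_p$. For any oriented edge $\varepsilon$ of $Z$ of type $p$, the lemma gives
\begin{equation}\label{eq:reverse}
(g*\varepsilon)^{-1}=g^{-1}*\varepsilon^{-1}.
\end{equation}

\subsection{The squares of $Z$}
Consider a square as in \eqref{eq:square}, with $e$ of type $p$ and $f$ of type $q$. The inclusions induce isomorphisms $M/M'\cong L/L'$ and $L'/M'\cong L/M$. We use them to identify the labels for $e'$ with those for $e$, and the labels for $f'$ with those for $f$.

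\begin{lem}\label{lem:squares}
The $2$-cells of $Z$ over this square impose exactly the following relations, for all labels $\alpha$ for $e$ and $\beta$ for $f$:
\begin{align}
e_\alpha f'_\beta&=f_\beta e'_\alpha,\label{eq:R1}\\
e_\alpha f'_{p\beta}&=f_\beta e'_{q\alpha}.\label{eq:R2}
\end{align}
\end{lem}

\begin{proof}
Let $x$ be a line, and let $v,w$ be a basis of $L$ with $v\in x$. By the Chinese remainder theorem we can add a multiple of $v$ to $w$ so that each of $L'$ and $M$ contains one of $v,w$. Then $\{Kv,Kw\}$ splits all four lattices, so both lines give the same lift of the square. Exchanging $v$ and $w$ if necessary, assume that $L'=\an{v,pw}$.

If $M=\an{qv,w}$, then $M'=\an{qv,pw}$. The labels on $e,e',f,f'$ are $w,w,v,v$, which gives \eqref{eq:R1}. If $M=\an{v,qw}$, then $M'=\an{v,pqw}$. The labels are $w,qw,w,pw$, which gives \eqref{eq:R2}.

The map $\SL_2(A)\to\SL_2(k_p)\times\SL_2(k_q)$ is surjective. So, for bases of $L$ with a fixed determinant, the reductions modulo $p$ and modulo $q$ can be prescribed independently. Hence both cases occur with every pair $(\alpha,\beta)$.
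\end{proof}

\subsection{A central subgroup}
Let $\iota_p$ be the inclusion of $G_p$ in $\bigoplus_{p\in P}G_p$. Define
\begin{equation}\label{eq:Delta}
\Delta:=\Big(\bigoplus_{p\in P}G_p\Big)\Big/\an{\iota_p(q)\iota_q(p)^{-1}: p\neq q\in P}.
\end{equation}
The relators lie in $\bigoplus_p\overline U_p$. Let $D\subset\Delta$ be the quotient of $\bigoplus_p\overline U_p$ by these relators. Thus $\Delta/D=\bigoplus_{p\in P}Q_p$.

\begin{lem}\label{lem:central}
There is a homomorphism $z$ from $D$ to the centre of $\pi_1(Z,o)$ with the following property. For every $h\in\overline U_p$ and every oriented edge $\varepsilon$ of $Z$ of type $p$, the loop $(h*\varepsilon)\varepsilon^{-1}$ is freely homotopic to $z(\iota_p(h))$.
\end{lem}

\begin{proof}
We calculate in the fundamental groupoid of $Z$. By \eqref{eq:R1} and \eqref{eq:R2},
\[
e'_\alpha(f'_\beta)^{-1}=f_\beta^{-1}e_\alpha=e'_{q\alpha}(f'_{p\beta})^{-1},
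\]
and so $(e'_\alpha)^{-1}e'_{q\alpha}=(f'_\beta)^{-1}f'_{p\beta}$. Put $\varepsilon=(e'_{q\alpha})^{-1}$ and $\eta=(f'_{p\beta})^{-1}$. By \eqref{eq:reverse}, the last equation reads
\begin{equation}\label{eq:key}
(q*\varepsilon)\varepsilon^{-1}=(p*\eta)\eta^{-1}.
\end{equation}
Any two edges $\varepsilon,\eta$ of $Z$ of types $p,q$ with a common origin arise in this way. The right side of \eqref{eq:key} does not involve $\varepsilon$, so the left side depends only on the origin of $\varepsilon$.

Suppose that $h\in G_p$ has the property that $(h*\varepsilon)\varepsilon^{-1}$ depends only on the origin $L$ of the edge $\varepsilon$ of type $p$. Denote this loop by $z_p(h)_L$. If $h'$ has the same property, then $(hh')*\varepsilon=z_p(h)_Lz_p(h')_L\,\varepsilon$. As $G_p$ is finite, it follows that $z_p(h)_L$ is defined for all $h\in\overline U_p$ and is multiplicative in $h$.

Fix $p$ and $h$, and abbreviate $z_L=z_p(h)_L$. We claim that $z_L\varepsilon=\varepsilon z_M$ for every edge $\varepsilon$ of $Z$ from $L$ to $M$. If $\varepsilon$ has type $p$, then \eqref{eq:reverse} gives
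\[
z_M\varepsilon^{-1}=h*\varepsilon^{-1}=(h^{-1}*\varepsilon)^{-1}=\varepsilon^{-1}z_L .
\]
If $\varepsilon=f_\beta$ has another type, choose an edge $e_\alpha$ of type $p$ with origin $L$. Applying \eqref{eq:R1} to $\alpha$ and to $h\alpha$ gives
\[
z_Lf_\beta e'_\alpha=z_Le_\alpha f'_\beta=e_{h\alpha}f'_\beta=f_\beta e'_{h\alpha}=f_\beta z_Me'_\alpha .
\]
This proves the claim. Hence $z_p(h)_o$ is central and is freely homotopic to every $z_p(h)_L$. Finally $z_p(q)_o=z_q(p)_o$ by \eqref{eq:key}, so $z(\iota_p(h)):=z_p(h)_o$ is well defined on $D$.
\end{proof}

\begin{thm}\label{thm:loc}
Let $A$ be a base ring and let $B=A[\frac1p:p\in P]$. Then
\[
\pi(B)/\NN\ \cong\ D\times\bigoplus_{p\in P,\ Q_p\neq1}F_\infty .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:Z} it suffices to calculate $\pi_1(Z,o)$.

We first find the quotient by $z(D)$. By Lemma \ref{lem:central}, killing $z(D)$ amounts to taking the labels on edges of type $p$ modulo $\overline U_p$. Relation \eqref{eq:R2} then coincides with \eqref{eq:R1}. The labels for $(L\supset L')$ become the nonzero elements of $L_{(p)}/L'_{(p)}$ modulo $U_p$. Units of $B$ prime to $p$ act trivially on this set, so it depends only on the image of the edge in $T_p$.

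Orient the edges of each $T_p$, and let $T_p^+$ be the graph obtained by replacing each edge with $|Q_p|$ parallel edges, indexed by its reduced labels. For each square of $X$, take as $L$ the corner at which both edges point outwards. The relations \eqref{eq:R1} are then precisely those given by the squares of the restricted product of the $T_p^+$. We obtain an exact sequence
\[
D\xrightarrow{\ z\ }\pi_1(Z,o)\xrightarrow{\ \rho\ }F:=\bigoplus_{p\in P}\pi_1(T_p^+)\to1 .
\]
The group $\pi_1(T_p^+)$ is free, with $|Q_p|-1$ generators for each edge of $T_p$. So it is trivial if $Q_p=1$, and is $F_\infty$ otherwise.

Next we construct a homomorphism $\tau:\pi_1(Z,o)\to\Delta$. Each oriented edge of $Z$ over an edge $e$ of type $p$ equals $g*s_\infty(e)$ for a unique $g\in G_p$, and we send it to $\iota_p(g)$. This respects reversal, by \eqref{eq:reverse}. Over a given square, let the relation coming from the line $\infty$ be $e_{\alpha}f'_{p^i\beta}=f_{\beta}e'_{q^i\alpha}$, where $i\in\{0,1\}$. Any other relation is obtained on replacing $(\alpha,\beta,i)$ by some $(a\alpha,b\beta,j)$. Its two sides are sent to
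\[
\iota_p(a)\,\iota_q(bp^{j-i})\quad\text{and}\quad\iota_q(b)\,\iota_p(aq^{j-i}),
\]
which are equal in $\Delta$. So $\tau$ is well defined. By construction $\tau\circ z$ is the inclusion of $D$ in $\Delta$, and hence $z$ is injective.

The map $\tau$ induces a homomorphism $F\to\Delta/D$. Since $F^{\mathrm{ab}}$ is free abelian, this lifts to a homomorphism $\tau':F\to\Delta$. Then
\[
\gamma\mapsto\big(\tau(\gamma)\,\tau'(\rho(\gamma))^{-1},\ \rho(\gamma)\big)
\]
is an isomorphism from $\pi_1(Z,o)$ to $D\times F$.
\end{proof}

\section{The map $\pi(A)\to\pi(B)$}\label{sec:kill}

We now give conditions under which $\NN=1$. For a number field $K$ of degree $n$ and discriminant $d_K$, put
\[
c_K:=(\gamma_{2n}/n)^n\,|d_K|,
\]
where $\gamma_{2n}$ is Hermite's constant. Minkowski's theorem gives $\gamma_{2n}^n\leq(4/\pi)^n\,n!$. The sequence $(4/\pi)^nn!/n^n$ is decreasing, and it is less than $1$ at $n=2$. So $c_K\leq|d_K|$ when $n\geq2$.

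\begin{prop}\label{prop:nf}
Let $K$ be a number field and let $\mu\geq1$. Let $S_1$ be a set of primes of norm at most $\mu$ such that $A=\OO_{S_1}$ is a principal ideal domain. If $S$ contains $S_1$ and all primes of norm at most $c_K\mu$, then $\pi(A)\to\pi(\OO_S)$ is trivial.
\end{prop}

\begin{proof}
Since $Y(K)$ is contractible, we may assume that $\OO_S\neq K$. Let $c$ be the least norm of a prime outside $S$. Then $c>c_K\mu$ and $c>1$.

For each archimedean place $v$, let $\Omega_v$ be the space of positive definite hermitian forms $h_v$ of determinant $1$ on $K_v^2$. This is a hyperbolic space of dimension $2$ or $3$. Let $X_1$ be the $2$-skeleton of $\prod_{\pp\in S_1}T_\pp$. The space $\Omega:=X_1\times\prod_{v\mid\infty}\Omega_v$ is simply connected.

Normalize the absolute values of $K$ so that $|\pi_\pp|_\pp=(\mathrm N\pp)^{-1}$ for a uniformizer $\pi_\pp$ and the product formula holds. A point of $\Omega$ assigns local lengths to each nonzero $\xi\in K^2$ as follows.
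\begin{itemize}
\item For archimedean $v$, put $\|\xi\|_v=h_v(\xi)^{n_v/2}$, where $n_v=[K_v:\R]$.
\item For $\pp\notin S_1$, put $\|(a,b)\|_\pp=\max(|a|_\pp,|b|_\pp)$.
\item For $\pp\in S_1$, at the vertex of $T_\pp$ given by a local lattice with basis $e_\pp,f_\pp$, put
\[
\|ae_\pp+bf_\pp\|_\pp=\max(|a|_\pp,|b|_\pp)\,|\det(e_\pp,f_\pp)|_\pp^{1/2}.
\]
This depends only on the vertex, and it changes by a factor $(\mathrm N\pp)^{\pm1/2}$ across an edge. Extend $\log\|\xi\|_\pp$ linearly along edges.
\end{itemize}
In every case $|\det(\xi,\eta)|_v\leq\|\xi\|_v\|\eta\|_v$. For a line $x=K\xi$, the product $\hgt_x:=\prod_v\|\xi\|_v$ is a continuous function on $\Omega$ that depends only on $x$. Let $V_x$ be the open set on which $\hgt_x^2<c$. We need four properties of these sets.

(i) \emph{The $V_x$ cover $\Omega$.} Consider first a point lying over a vertex of $X_1$. Its local lattices are the localizations of one $\OO_K$-lattice $\Lambda\subset K^2$. Put $\delta=\prod_{\pp\in S_1}|\det(e_\pp,f_\pp)|_\pp^{-1}$. For the quadratic form $\sum_v n_vh_v$, the lattice $\Lambda$ has rank $2n$ and covolume $|d_K|\delta$. So some nonzero $\xi\in\Lambda$ satisfies $\sum_v n_vh_v(\xi)\leq\gamma_{2n}(|d_K|\delta)^{1/n}$. The inequality of the arithmetic and geometric means gives $\prod_{v\mid\infty}\|\xi\|_v^2\leq c_K\delta$. Also $\prod_\pp\|\xi\|_\pp^2\leq\delta^{-1}$, so $\hgt_{K\xi}^2\leq c_K$.

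An arbitrary point of $X_1$ is reached from a vertex by moving at most half an edge in at most two of the trees. This multiplies $\hgt_{K\xi}^2$ by at most $\mu$, and $c_K\mu<c$.

(ii) \emph{Each $V_x$ is path-connected.} In one factor $\Omega_v$, take upper half-space coordinates with $x$ at infinity, and let $t>0$ be the vertical coordinate. Then $\Omega=\Omega'\times\R_{>0}$ with $\Omega'$ path-connected, and $\hgt_x$ is a negative power of $t$ times a positive continuous function on $\Omega'$. So $V_x$ is the region above the graph of a continuous function on $\Omega'$.

(iii) \emph{If $x\neq y$ and $V_x\cap V_y\neq\emptyset$, then $x,y$ are adjacent in $\Gamma(\OO_S)$.} Choose unimodular rows $\xi,\eta\in A^2$ spanning $x,y$, and let $a=\det(\xi,\eta)$. At a common point of $V_x$ and $V_y$,
\[
|A/aA|=\prod_{v\mid\infty\text{ or }v\in S_1}|a|_v\leq\hgt_x\hgt_y<c .
\]
So every prime factor of $a$ lies in $S$, and $a\in\OO_S^\times$.

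(iv) \emph{If $x,y$ are adjacent in $\Gamma(A)$, then $V_x\cap V_y\neq\emptyset$.} Choose $\xi,\eta$ as above with determinant $1$. Take the standard vertex of $X_1$ and the forms $h_v$ for which $\xi,\eta$ are orthonormal. At this point $\hgt_x=\hgt_y=1$.

Now let $x_0,\dots,x_k=x_0$ be an edge loop in $Y(A)$. By (ii) and (iv), there is a loop in $\Omega$ made of consecutive arcs lying in $V_{x_0},\dots,V_{x_{k-1}}$. Extend it to a map of a disc into $\Omega$, and triangulate the disc finely. By (i) and compactness, we can assign to each vertex a line $x$ such that the closed star of that vertex maps into $V_x$. We can do this so that the boundary vertices receive $x_0,\dots,x_{k-1}$ in order, with repetitions. By (iii), the assignment is a simplicial map to the clique complex $Y(\OO_S)$. It contracts the given loop.
\end{proof}

\begin{prop}\label{prop:ff}
Let $K$ be a global function field, and let $A=\OO_{S_1}$ be a base ring with $|S_1|\geq3$. There is a finite set $S_0\supset S_1$ such that $\pi(A)\to\pi(\OO_{S_0})$ is trivial.
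\end{prop}

\begin{proof}
Choose $u\in A^\times$ with nonzero valuation at every prime of $S_1$. Then $A$ is a finite module over the subring generated by $u^{\pm2}$. Hence the lower triangular subgroup of $\SL_2(A)$ is finitely generated. The group $\St(2,A)/C(2,A)$ is generated by a copy of this subgroup and one further element \cite[Lemma 4.2 and Appendix A]{H22}, so it too is finitely generated.

The group $\SL_2(A)$ is finitely presented, since $|S_1|\geq3$ \cite{Stu}. Thus the kernel $K_2(2,A)/C(2,A)\cong\pi(A)$ is the normal closure in $\St(2,A)/C(2,A)$ of finitely many elements. The corresponding loops contract in $Y(K)$, and hence in $Y(\OO_{S_0})$ for some finite $S_0$. The homomorphism to $\St(2,\OO_{S_0})/C(2,\OO_{S_0})$ then kills their normal closure.
\end{proof}

For each global function field $K$, fix such an $A$ and such a set $S_0=S_0(K)$.

\section{The fundamental group of $Y(\OO_S)$}

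\subsection{Proof of the main theorem}
Stabilization and \eqref{eq:hut} give a natural homomorphism $\sigma_A:\pi(A)\to\Kb(A)$. Van der Kallen \cite{vdK} proved that $K_2(2,A)\to K_2(A)$ is surjective when $A=\OO_S$, with $S$ finite and $A^\times$ infinite. So $\sigma_A$ is surjective for these rings.

\begin{thm}\label{thm:main}
Let $S$ be a finite or infinite set of primes of a global field $K$, and let $B=\OO_S$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K=\Q$, and $S$ contains $2$ or $3$;
\item[(b)] $K$ is a number field, and $S$ contains all primes of norm at most $2|d_K|^{3/2}$;
\item[(c)] $K$ is a function field, and $S\supset S_0(K)$.
\end{enumerate}
Then $\partial:\Kb(B)\to\bigoplus_{\pp\in S}Q_\pp$ is surjective, and
\[
\pi_1(Y(B),\infty)\ \cong\ \frac{K_2(2,B)}{C(2,B)}\ \cong\ D(B)\times\bigoplus_{\pp\in S\ \mathrm{deficient}}F_\infty .
\]
If $S$ is finite and has no deficient prime, then $\sigma_B$ is an isomorphism onto the finite abelian group $\Kb(B)$.
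\end{thm}

\begin{proof}
We first find a base ring $A=\OO_{S_1}\subset B$ such that $\pi(A)\to\pi(B)$ is trivial. The rest of the proof uses only the existence of such a ring.

In case (a), take $A=\Z[\frac12]$ or $\Z[\frac13]$. These rings have $\pi(A)=1$ by Morita \cite{Mor90}; see \cite[Example 6.13]{H22}. In case (c), use Proposition \ref{prop:ff}. In case (b) we may assume $K\neq\Q$. Let $S_1$ consist of all primes of norm at most $\mu=2|d_K|^{1/2}$. By Minkowski's bound, $A$ is a principal ideal domain. It has infinitely many units: this needs checking only when $K$ is imaginary quadratic, and then $S_1$ contains a prime above $2$, or above $3$ if $d_K=-3$. Since $c_K\mu\leq2|d_K|^{3/2}$, Proposition \ref{prop:nf} applies.

Let $P\subset A$ consist of one generator for each prime in $S\setminus S_1$. Then $\NN=1$, and Theorem \ref{thm:loc} calculates $\pi(B)$. It remains to identify $D$ with $D(B)$, and to show that no prime of $S_1$ is deficient.

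The map $\sigma_A$ is surjective and $\pi(A)\to\pi(B)$ is trivial, so $\Kb(A)\to\Kb(B)$ is zero. As $SK_1(A)=0$, the localization sequence gives an exact sequence
\[
K_2(A)\to K_2(B)\to\bigoplus_{p\in P}k_p^\times\to1,
\]
in which the second map is given by the tame symbols. The symbols of $B$ are generated by those of $A$, by the $\{u,p\}$ with $u\in A^\times$ and $p\in P$, and by the $\{q,p\}$ with $p\neq q$ in $P$. (Recall that $\{p,p\}=\{-1,p\}$.) The last two kinds have images $\iota_p(u)$ and $\iota_p(q)\iota_q(p)^{-1}$. Comparing with \eqref{eq:Delta}, we see that the tame symbols induce an isomorphism $\Kb(B)\cong\Delta$.

Let $\pp\in S_1$. The tame symbol $K_2(A)\to k_\pp^\times$ is surjective, by the localization sequence and the vanishing of $SK_1(\OO_{S_1\setminus\{\pp\}})$ \cite{BMS}. The resulting surjection $K_2(A)\to Q_\pp$ factors through the zero map $\Kb(A)\to\Kb(B)$. So $Q_\pp=1$. Thus $\partial$ is identified with the quotient map $\Delta\to\Delta/D$, and $D(B)\cong D$.

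If $S$ is finite and has no deficient prime, then $\pi(B)$ and $\Kb(B)$ are both isomorphic to the finite group $\Delta$. The surjection $\sigma_B$ is then bijective.
\end{proof}

Hutchinson \cite{H16} raised the possibility that $K_2(2,\OO_S)\cong H_2(\SL_2(\OO_S),\Z)$ when $S$ is large in a suitable sense. The next corollary shows that containing a fixed finite set is never enough.

\begin{cor}
In a number field, every finite set of primes is contained in a finite set $S$ for which $K_2(2,\OO_S)$ maps onto $F_\infty$.
\end{cor}

\begin{proof}
Enlarge the given set to a finite set $S'$ satisfying (b). Choose an odd prime $\pp\notin S'$ that splits completely in the finite extension generated by the square roots of the units of $\OO_{S'}$. For $S=S'\cup\{\pp\}$ the group $U_\pp$ consists of squares, so $\pp$ is deficient.
\end{proof}

\subsection{The remaining subrings of $\Q$}
For $N\geq6$, let $\mathcal F_N$ be the quotient of the Farey complex $Y(\Z)$ by the principal congruence subgroup of level $N$. Its vertices are the unimodular rows modulo $N$ up to sign. Its edges are the pairs $\{v,w\}$ of determinant $\pm1$, and its triangles are the triples $\{v,w,v\pm w\}$. It triangulates the compact modular curve $X(N)$; see \cite{IS,SVZ}. In particular $\mathcal F_6=Y(\Z/6)$ is a torus. The exceptional role of $\Z/6$ already appears in Menal's study of semilocal rings \cite{Menal}.

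\begin{prop}\label{prop:surface}
Let $B\neq\Z$ be a subring of $\Q$ and let $N\geq6$. If every prime invertible in $B$ is congruent to $\pm1$ modulo $N$, then $\pi(B)$ maps onto $\pi_1(X(N))$. In particular, if $B$ contains neither $\frac12$ nor $\frac13$, then $\pi(B)$ maps onto $\Z^2$.
\end{prop}

\begin{proof}
All units of $B$ reduce to $\pm1$ modulo $N$. So reduction defines a simplicial map $r$ from the $2$-skeleton of $Y(B)$ to $\mathcal F_N$. It is invariant under the principal congruence subgroup $G\subset\SL_2(B)$ of level $N$.

Consider the elements $g\in G$ for which some path from $\infty$ to $\infty g$ has null-homotopic image under $r$. They form a subgroup. This subgroup contains every $g\in G$ that fixes a vertex $x$: follow a path $\gamma$ from $\infty$ to $x$, and then the reverse of $\gamma g$.

Let $p$ be a prime invertible in $B$. By Mennicke's theorem \cite{Men}, the principal congruence subgroup of level $N$ in $\SL_2(\Z[\frac1p])$ is the normal closure of $E_{12}(N)$. Each conjugate of $E_{12}(N)$ fixes a vertex. Hence our subgroup contains $G\cap\SL_2(\Z)$.

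An edge loop at $r(\infty)$ lifts to a path in $Y(\Z)$ from $\infty$ to $\infty g$, for some $g\in G\cap\SL_2(\Z)$. We can close this path in $Y(B)$ by a path with null-homotopic image. So $r$ is surjective on fundamental groups. For the last statement, take $N=6$.
\end{proof}

\begin{cor}
For every prime $p\geq5$ we have $\pi(\Z[\frac1p])\cong F_\infty$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:Z} with $A=\Z$ and $P=\{p\}$. Here $\NN=1$, because $Y(\Z)$ is contractible \cite[Section 2.4]{H22}. The complex $Z$ is obtained from $T_p$ by replacing each edge with at most countably many parallel edges. Their number is the same for all edges, since $\GL_2(\Z[\frac1p])$ is transitive on the edges of $T_p$. By Proposition \ref{prop:surface} it is greater than one.
\end{proof}

\subsection{Some examples}

\begin{exa}\label{exa:Q}
Take $A=\Z[\frac12]$, so that $G_p=\F_p^\times/\an{-1,2}$. For $p=17$ and $p=41$ the subgroup $\an{-1,2}$ is the group of squares. For $p=31$ it has index $3$.
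\begin{enumerate}
\item For $m=34$ the prime $17$ is deficient and $D=1$. So $\pi(\Z[\frac1{34}])\cong F_\infty$.
\item Let $m=1054=2\cdot17\cdot31$. Then $31$ generates $G_{17}$ and $17$ generates $G_{31}$. No prime is deficient, and $D\cong(\Z/2\oplus\Z/3)/\an{(1,1)}=0$. So $\Z[\frac1{1054}]$ is universal for $\GE_2$, although no ordering of $2,17,31$ satisfies Morita's condition.
\item Let $m=1394=2\cdot17\cdot41$. Each of $17$ and $41$ is a non-square modulo the other. So $\pi(\Z[\frac1{1394}])\cong(\Z/2\oplus\Z/2)/\an{(1,1)}\cong\Z/2$.
\item Let $m=3026=2\cdot17\cdot89$. Now $89$ is a square modulo $17$, and $-1,2,17$ are squares modulo $89$. Both odd primes are deficient and $D=1$. So $\pi(\Z[\frac1{3026}])\cong F_\infty\times F_\infty$.
\end{enumerate}
\end{exa}

\begin{exa}
For $B=\Z[\frac1{119}]$, neither $7$ nor $17$ is deficient, so the right side of \eqref{eq:main} is finite. But $7$ and $17$ are congruent to $\pm1$ modulo $8$. Hence $\pi(B)$ maps onto the fundamental group of $X(8)$, a surface of genus $5$.
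\end{exa}

\begin{exa}
For $K=\Q(\sqrt5)$ we have $c_K=5/2$, since $\gamma_4=\sqrt2$. The ring $\OO_K$ is a base ring, and every prime has norm at least $4$. Proposition \ref{prop:nf}, with $S_1=S=\emptyset$ and $\mu=1$, gives $\pi(\OO_K)=1$. For this field the conclusions of Theorem \ref{thm:main} therefore hold for every set $S$.
\end{exa}

\section{Application: The complex $L_\bullet(B)$}\label{sec:app}

Let $L_\bullet(B)$ be the chain complex spanned by the ordered cliques of $\Gamma(B)$. For the rings in this section $Y(B)$ is connected. So $H_0(L_\bullet(B))\cong\Z$, and $H_1(L_\bullet(B))\cong\pi(B)^{\mathrm{ab}}$ by \cite[Theorem 7.2]{H22}.

\begin{cor}\label{cor:h1}
Let $B$ be as in Theorem \ref{thm:main}. If no prime is deficient, then $H_1(L_\bullet(B))\cong\Kb(B)$. Otherwise $H_1(L_\bullet(B))$ is the direct sum of $D(B)$ and a free abelian group of infinite rank. Moreover,
\[
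\pi(B)=1\iff H_1(L_\bullet(B))=0\iff\Kb(B)=0 .
\]
\end{cor}

\begin{proof}
The first two statements follow on abelianizing the isomorphism of Theorem \ref{thm:main}. Since $\partial$ is surjective, each of the three conditions says that $D(B)=0$ and that no prime is deficient.
\end{proof}

\begin{thm}\label{thm:Q}
Let $B$ be a subring of $\Q$, and let $S$ be the set of primes invertible in $B$. The following are equivalent:
\begin{enumerate}
\item $B$ is universal for $\GE_2$;
\item $H_1(L_\bullet(B))=0$;
\item either $S$ is empty, or $S$ contains $2$ or $3$ and the elements $\iota_p(q)\iota_q(p)^{-1}$, for $p\neq q$ in $S$, generate $\bigoplus_{p\in S}\F_p^\times/\{\pm1\}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $S$ is empty, all three statements hold. If $S$ is nonempty and contains neither $2$ nor $3$, all three fail, by Proposition \ref{prop:surface}.

Suppose that $S$ contains $\ell\in\{2,3\}$. Then $\F_\ell^\times/\{\pm1\}$ is trivial, so the elements in (3) that involve $\ell$ just kill the class of $\ell$ in each of the other factors. The quotient of the group in (3) by all the listed elements is therefore the group $\Delta\cong\Kb(B)$ for the base ring $\Z[\frac1\ell]$. Now apply Corollary \ref{cor:h1}.
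\end{proof}

\begin{exa}
The cycle
\[
(\infty,0)+(0,\tfrac15)+(\tfrac15,7)+(7,\infty)\in L_1(\Z[\tfrac1{34}])
\]
has infinite order in homology. To see this, take $A=\Z[\frac12]$ and $P=\{17\}$, so that $Z$ is a graph. Three of the four edges split $A^2$. The edge $(\frac15,7)$ splits $L'=\an{(1,5),(7,1)}$, which has index $17$ in $A^2$. So $\Phi$ sends the loop to $s_{1/5}(o,L')\,s_7(L',o)$.

The bases $((1,5),(0,1))$ and $((7,1),(1,0))$ are adapted to $(A^2\supset L')$. Their labels have ratio $-5$, which is not a square modulo $17$. The image of the loop is thus a circuit made of two distinct parallel edges.
\end{exa}

\appendix
\section{Noncommutative rings and the group $K_2(2,R)$}

Let $R\neq0$ be an associative ring with identity. The vertices of $\Gamma(R)$ are the rows of matrices in $\GL_2(R)$, up to left multiplication by units. Two vertices are adjacent if they form an invertible matrix, and $Y(R)$ is the clique complex. The graph $\Gamma(R)$ is the distant graph of the projective line over $R$, whose components were described by Blunck and Havlicek \cite{BH}. The neighbours of $\infty$ are the distinct vertices $[a,1]$, $a\in R$. Two of them, $[a,1]$ and $[b,1]$, are adjacent exactly when $a-b\in R^\times$.

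The Steinberg group $\St(2,R)$ has generators $x_{12}(a)$ and $x_{21}(a)$, for $a\in R$. For $u\in R^\times$ put $w_{ij}(u)=x_{ij}(u)x_{ji}(-u^{-1})x_{ij}(u)$. The defining relations are
\[
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad w_{ij}(u)x_{ji}(a)w_{ij}(u)^{-1}=x_{ij}(-uau).
\]
The group $K_2(2,R)$ is the kernel of the natural map $\phi:\St(2,R)\to E_2(R)$.

Write $w(u)=w_{12}(u)$ and $w=w(1)$. Let $H$ be the subgroup generated by the elements $h(u)=w(u)w(-1)$, and put $C(2,R):=H\cap K_2(2,R)$. Note that $\phi(h(u))=\diag(u,u^{-1})$. When $R$ is commutative the symbols are central, and $h$ is a homomorphism modulo symbols. So in that case $C(2,R)$ is the group generated by the symbols, as before.

The proof below uses the standard comparison of a universal cover with a coset complex; compare Brown \cite{Brown}.

\begin{thm}\label{thm:nc}
There is an exact sequence
\[
1\to \frac{K_2(2,R)}{C(2,R)}\to\pi_1(Y(R),\infty)\to (R^\times)^{\mathrm{ab}}\to \frac{\GE_2(R)}{E_2(R)}\to1,
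\]
in which the last map is induced by $u\mapsto\diag(u,1)$.
\end{thm}

\begin{proof}
Let $Y^0$ be the component of $\infty$, and let $\widehat Y$ be its universal cover. Fix an edge $(\hat\infty,\hat0)$ over $(\infty,0)$, where $0=[0,1]$. The group $\GE_2(R)$ preserves $Y^0$, since each of its generators fixes $\infty$ or $0$. The pairs consisting of an element of $\GE_2(R)$ and a lift of it to $\widehat Y$ form a group $\widehat G$, and there is an exact sequence
\[
1\to\pi_1(Y(R),\infty)\to\widehat G\to\GE_2(R)\to1 .
\]

\emph{Step 1: a homomorphism $\theta:\St(2,R)\to\widehat G$.} Send $x_{21}(a)$ to the lift of $E_{21}(a)$ that fixes $\hat\infty$, and $x_{12}(a)$ to the lift of $E_{12}(a)$ that fixes $\hat0$. These lifts are additive in $a$. The three factors of $\phi(w(u))$ move the edge $(\infty,0)$ as follows:
\[
(\infty,0)\mapsto([1,u],0)\mapsto(0,[1,-u])\mapsto(0,\infty).
\]
Each of the triangles $\{\infty,0,[1,\pm u]\}$ lifts to a triangle containing $(\hat\infty,\hat0)$. At each step, both ends of the edge are equal or adjacent to the vertex being fixed. So the same moves take place in $\widehat Y$, and the lift assigned to $w(u)$ exchanges $\hat\infty$ and $\hat0$. By symmetry the same holds for $w_{21}(u)$. The two sides of the second defining relation therefore lift the same matrix and fix a common vertex, so they are equal. Thus $\theta$ is well defined.

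\emph{Step 2: the stabilizer of $\hat\infty$.} We have $w(u)^{-1}=w(-u)$ and $w(u)w(v)=h(u)h(-v)^{-1}$. So $H$ consists of the words of even length in the $w(u)$. Conjugation by $w(u)$ exchanges the subgroups $x_{12}(R)$ and $x_{21}(R)$. Hence $\mathbb B:=H\,x_{21}(R)$ is a subgroup, and by Step 1 it fixes $\hat\infty$.

Form a graph on the cosets $\mathbb Bg$, by joining $\mathbb Bg$ to $\mathbb Bg'$ when $g'g^{-1}\in\mathbb Bw\mathbb B$. This relation is symmetric because $w^2\in H$. The graph is connected because $\mathbb B$ and $w$ generate $\St(2,R)$. Let $\widetilde Y$ be its clique complex. Then $\mathbb Bg\mapsto\hat\infty\,\theta(g)$ is a simplicial map $\widetilde Y\to\widehat Y$.

Since $w$ normalizes $H$, the neighbours of $\mathbb B$ are the cosets $\mathbb Bwx_{21}(a)$. They map bijectively to the neighbours $[a,1]$ of $\infty$. Conjugating the definition of $w(u)$ by $w(u)$ gives $w(u)=x_{21}(-u^{-1})x_{12}(u)x_{21}(-u^{-1})$. Hence $x_{12}(u)\in\mathbb Bw\mathbb B$ for every unit $u$. Since $wx_{21}(a-b)w^{-1}=x_{12}(b-a)$, the cosets $\mathbb Bwx_{21}(a)$ and $\mathbb Bwx_{21}(b)$ are adjacent whenever $[a,1]$ and $[b,1]$ are.

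By equivariance, $\widetilde Y\to Y^0$ is an isomorphism on the closed star of each vertex, and so is a covering. Therefore $\widetilde Y\to\widehat Y$ is a connected covering of a simply connected complex, and is an isomorphism. It follows that $\St(2,R)$ is transitive on the vertices of $\widehat Y$, and that the stabilizer of $\hat\infty$ is exactly $\mathbb B$.

\emph{Step 3: the exact sequence.} Let $\widehat E$ be the image of $\theta$. By Step 2, the kernel of $\theta$ is $K_2(2,R)\cap\mathbb B=C(2,R)$. Hence
\[
\widehat E\cap\pi_1(Y(R),\infty)\cong K_2(2,R)/C(2,R).
\]
Identify the group $T$ of invertible diagonal matrices with the group of their lifts that fix $\hat\infty$ and $\hat0$. Then $T$ normalizes $\widehat E$. The stabilizer of $\hat\infty$ in $\widehat G$ is $T\,\theta(x_{21}(R))$. So Step 2 gives $\widehat G=T\widehat E$ and $T\cap\widehat E=\theta(H)$. Thus $\widehat E$ is normal, and $\widehat G/\widehat E\cong T/\phi(H)$.

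The group $\phi(H)$ is generated by the matrices $\diag(u,u^{-1})$, and it contains
\[
\phi\big(h(u)h(v)h(vu)^{-1}\big)=\diag(uvu^{-1}v^{-1},1).
\]
It is therefore the kernel of the map $T\to(R^\times)^{\mathrm{ab}}$, $\diag(u,v)\mapsto uv$. So $\widehat G/\widehat E\cong(R^\times)^{\mathrm{ab}}$. Finally, the cokernel of $\pi_1(Y(R),\infty)\to\widehat G/\widehat E$ is $\GE_2(R)/E_2(R)$.
\end{proof}

If $R$ is commutative, the determinant shows that the last map is injective, and we recover \eqref{eq:hut}.

\begin{exa}
Let $R=M_2(\F_2)$. Then $(R^\times)^{\mathrm{ab}}\cong\Z/2$. The group $\GE_2(R)=\GL_4(\F_2)$ is simple, so it equals its normal subgroup $E_2(R)$. Hence $K_2(2,R)/C(2,R)$ has index $2$ in $\pi_1(Y(R),\infty)$.
\end{exa}

\end{document}
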